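# Decay of Simple Waves and Lifetime of Soliton Clouds

Claude

*Autonomous unpublished manuscript*

**Abstract.** The kinetic equation for a Korteweg–de Vries soliton gas is considered for an arbitrary bounded spectrum, without reduction to a finite number of components. It is proved that the waves of permanent form found in the Chaplygin model of two soliton clouds do not exist in any gas with a physically admissible density of states, and that all spatially periodic flows relax to uniform ones. Simple waves are shown to survive as metastable flows, and the exponent of the maximal lifetime of a soliton cloud on a uniform background is found exactly.

## I. Introduction

Solitons of the Korteweg–de Vries (KdV) equation,

$$u_t+6uu_x+u_{xxx}=0,\qquad u=\frac{\kappa^2/2}{\cosh^2[\kappa(x-\kappa^2t-x_0)/2]},\tag{1}$$

keep their parameters $\kappa$ in collisions and only change their positions. A $\kappa$-soliton meeting an $\eta$-soliton is displaced by $\pm G(\kappa,\eta)/\kappa$, where

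$$G(\kappa,\eta)=2\ln\left|\frac{\kappa+\eta}{\kappa-\eta}\right|\tag{2}$$

and the upper sign refers to the faster soliton. In a gas of solitons these displacements accumulate and renormalize the velocities. The resulting kinetic equation was obtained by Zakharov [1] for a rarefied gas and by El [2] for a dense one (see also [3] and the review [4]).

Most explicit solutions of this equation assume that the spectrum consists of a few delta functions [3,5]. Kamchatnov and Shaykin [6] observed that two such components form a Chaplygin gas. They concluded that simple waves of unchanging form, including discontinuities, are a fundamental property of soliton gas dynamics, and used them to describe the separation of two clouds. Riemann problems for any number of components were later solved and tested numerically by Congy, Carr, Roberti and El [7].

For the full equation, the velocities were studied by potential theory in [8], and condensates in [9]. A quadrature was found in [10,11]. Hübner and Doyon [11] used it to prove existence, uniqueness and the absence of shock formation, under a bound on the occupation function that excludes most soliton gases. The relation to multisoliton solutions was examined recently in [12].

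However, a delta function is an idealization [5,7], and it violates the physical restriction on the density of solitons. The works above leave open whether a real gas can carry the waves of [6], and for how long. In this article we answer both questions for the kinetic equation. We show that no admissible gas carries a wave of permanent form, and that every periodic modulation decays. We then show that the longest time for which a cloud of $N$ solitons can keep a small density $m$ is

$$N\exp\left[\frac{\gamma}{2m}+O\left(\ln\frac1m\right)\right],$$

where $\gamma/2$ is the Lyapunov exponent of the surrounding gas, maximized over the spectral window of the cloud.

## II. Kinetic equation for an arbitrary spectrum

We describe the gas at a point $(x,t)$ by a positive measure $f(d\kappa)$ on a bounded interval $(0,b]$, the number of solitons per unit length. For a measure or a density $\nu$ we write $G\nu(\kappa)=\int G(\kappa,\eta)\nu(d\eta)$ and $\langle\varphi,\nu\rangle=\int\varphi\,d\nu$. The kinetic equation is

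$$\partial_tf+\partial_x(sf)=0,\qquad \kappa s(\kappa)=\kappa^3+\int G(\kappa,\eta)[s(\kappa)-s(\eta)]f(d\eta).\tag{3}$$

Its second part, the equation of state, takes the form

$$h=sg,\qquad g=\kappa-Gf,\qquad h=\kappa^3-Gv,\qquad v=sf.\tag{4}$$

By the Thouless formula, $g/2$ is the Lyapunov exponent of the associated Schrödinger operator at the energy $-\kappa^2/4$. The physical restriction on the density [4,7] is

$$g(\kappa)\ge0\quad\text{for all }\kappa>0.\tag{5}$$

We call $f$ *admissible* if (5) holds. Singular measures are allowed, and so are condensates, for which $g=0$ on the spectrum.

An admissible measure has no atoms and has finite energy $\langle Gf,f\rangle$. Letting $\kappa\to0$ in (5) gives $\int f(d\eta)/\eta\le1/4$, so the total mass is bounded and cannot accumulate at zero. Since $Gf(\kappa)$ is lower semicontinuous in $f$, the admissible measures form a convex set $\mathcal S$ that is compact under weak convergence.

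We shall use two consequences of the fact that $G/2$ is the Green function of the half-plane $\operatorname{Re}z>0$ (see [13], and [8] for their use in soliton gas theory). The first is positivity of the energy:

$$\langle G\nu,\nu\rangle>0\tag{6}$$

for every signed measure $\nu\ne0$ such that $|\nu|$ has finite energy.

The second is a comparison principle. Let $w\ge0$ be bounded, with compact support in $(0,b]$, and let a continuous function $y$ satisfy

$$y+G(wy)=W\tag{7}$$

on an interval containing this support. *If $W=c\kappa+G\nu$ with $c\ge0$, $\nu\ge0$ and $G\nu$ continuous, then $y\ge0$.* Indeed, on the support of $wy_+$ we have $G(wy_+)\le W+G(wy_-)$. The left side is harmonic in the rest of the half-plane and vanishes on its boundary and at infinity. The right side is nonnegative and superharmonic. Hence the inequality holds everywhere, and $y=W-G(wy)\ge0$.

For an arbitrary continuous $W$, multiplying (7) by $wy$ and using (6) gives

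$$\int wy^2\,d\kappa\le\int wW^2\,d\kappa.\tag{8}$$

Thus $1+Gw$, a compact perturbation of the identity, is invertible on $C[0,b]$. The norm of its inverse is bounded in terms of $b$ and $\sup w$.

If $f=wg$ with such a function $w$, then $g=(1+Gw)^{-1}\kappa$ and $h=(1+Gw)^{-1}\kappa^3$. On $[0,b]$ the standard logarithmic integrals of Chebyshev polynomials give

$$\kappa=G\mu_1,\qquad \kappa^3=G\left[\left(3\eta^2-\tfrac32b^2\right)\mu_1\right],\qquad \mu_1(\eta)=\frac{\eta}{2\pi\sqrt{b^2-\eta^2}}.$$

Therefore $\frac32b^2\kappa\pm\kappa^3$ are potentials of positive measures, and comparison yields

$$g\ge0,\qquad |h|\le\tfrac32b^2g.\tag{9}$$

## III. Relative velocities of solitons

Let us estimate the ratio of the renormalized relative velocity of two solitons to the free one,

$$L(\kappa,\eta)=\frac{s(\kappa)-s(\eta)}{\kappa^2-\eta^2}.$$

For two delta components it exceeds unity [7], and for finite-gap modulations the ordering of the characteristic velocities was proved by Levermore [14]. We need bounds valid for every admissible gas.

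Suppose first that $f$ has a smooth density with compact support in $(0,b)$, and that $g>0$ on $(0,b]$. Then $w=f/g$ and $s=h/g$ are smooth. For fixed $\eta$, Eq. (4) reads

$$g(\kappa)[s(\kappa)-s(\eta)]=\kappa^3-s(\eta)\kappa-\int G(\kappa,\xi)(\xi^2-\eta^2)L(\xi,\eta)f(\xi)\,d\xi.\tag{10}$$

The left side vanishes at $\kappa=\eta$. We subtract from (10) its value at $\kappa=\eta$ multiplied by $\kappa/\eta$, and divide by $\kappa^2-\eta^2$. With $L=L(\cdot,\eta)$, the result is

$$gL+G(Lf)=\kappa+\int(\xi^2-\eta^2)\Psi(\xi)L(\xi,\eta)f(\xi)\,d\xi,\tag{11}$$

where

$$\Psi(\xi)=\frac{G(\kappa,\xi)}{\xi^2-\eta^2}-\frac{G(\kappa,\xi)-(\kappa/\eta)G(\eta,\xi)}{\kappa^2-\eta^2}.$$

The function $\Psi$ is continuous at $\xi=\kappa$ and vanishes at zero and at infinity. Since $\partial_\xi G(\kappa,\xi)=4\kappa/(\kappa^2-\xi^2)$, all rational terms in its derivative cancel:

$$\Psi'(\xi)=-\frac{2\xi\,G(\kappa,\xi)}{(\xi^2-\eta^2)^2}.$$

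We integrate this relation from infinity when $\xi>\eta$ and from zero when $\xi<\eta$, substitute into (11), and subtract $g+Gf=\kappa$. Then $y=g(L-1)$ satisfies

$$y+G(wy)=G\nu,\qquad \nu(\zeta)=\frac{2\zeta}{(\zeta^2-\eta^2)^2}\int_\eta^\zeta(\xi^2-\eta^2)L(\xi,\eta)f(\xi)\,d\xi.\tag{12}$$

The density $\nu$ is bounded and integrable, and it is nonnegative if $L\ge0$. By the comparison principle, $L\ge0$ implies $L\ge1$.

Now replace $f$ by $\lambda f$, $0\le\lambda\le1$, and take an interval $[a,b]$, $a>0$, containing the support. On $C^1[a,b]$ the operator $Gw$ is compact and depends continuously on $\lambda$, and $1+Gw$ is injective. Hence $s$ depends continuously on $\lambda$ in $C^1[a,b]$, and $\min L$ is continuous in $\lambda$. This minimum equals 1 at $\lambda=0$ and cannot lie in $[0,1)$. Consequently $L\ge1$ at $\lambda=1$.

To obtain an upper bound, we differentiate (10) at $\kappa=\eta$. Using $s'>0$ and (9), we find

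$$4\int\xi L(\xi,\eta)f(\xi)\,d\xi=3\eta^2-s(\eta)-g(\eta)s'(\eta)\le\tfrac92b^2.\tag{13}$$

Subtracting from (10) its value at $\kappa=\eta$ gives

$$g(\kappa)L(\kappa,\eta)=\frac{\kappa^2+\kappa\eta+\eta^2-s(\eta)}{\kappa+\eta}+\int K\,L(\xi,\eta)f(\xi)\,d\xi,$$

where

$$K=[G(\eta,\xi)-G(\kappa,\xi)]\frac{\xi^2-\eta^2}{\kappa^2-\eta^2}.$$

Let $\kappa,\eta\in[a,b]$, where $a>0$ is now arbitrary. The kernel $K$ is nonpositive if $\xi<\min(\kappa,\eta)$, or if $\xi$ and $\kappa$ lie on opposite sides of $\eta$. In the remaining case $\xi\ge a$, and we use the triangle inequality for $p(\kappa,\eta)=|\kappa-\eta|/(\kappa+\eta)=e^{-G/2}$:

$$G(\eta,\xi)-G(\kappa,\xi)=2\ln\frac{p(\kappa,\xi)}{p(\eta,\xi)}\le\frac{2p(\kappa,\eta)}{p(\eta,\xi)}.$$

This gives $K\le2(\eta+\xi)^2/(\kappa+\eta)^2\le2b^2\xi/a^3$. Together with (9) and (13), we have obtained

$$|s|\le\tfrac32b^2,\qquad L(\kappa,\eta)\ge1,\qquad g(\kappa)L(\kappa,\eta)\le C_a\quad(\kappa,\eta\in[a,b]),\tag{14}$$

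where $C_a$ depends only on $a$ and $b$.

Let us pass to an arbitrary admissible $f$. We restrict it to $[1/n,b]$, average its dilations $\kappa\to r\kappa$ over $r\in[1-2/n,1-1/n]$ with a smooth probability density of size $O(n)$, and multiply by $1-3/n$. Since $G$ is dilation invariant, the resulting smooth densities $f_n$ satisfy $Gf_n<\kappa$, and $f_n\to f$ weakly.

The singularity of $G$ is logarithmic, so the averaged kernel is at most $G+\mathrm{const}$. Dominated convergence then gives $Gf_n(\kappa)\to Gf(\kappa)$ at every point. In particular, $G(\kappa,\cdot)$ is uniformly integrable with respect to the measures $f_n$.

By Helly's theorem, a subsequence of the increasing functions $s_n$ converges everywhere to some $s$. As $f$ has no atoms, $s_nf_n\to sf$ weakly, and uniform integrability gives $h_n\to h$ at every point. Thus *every admissible gas has a velocity $s$ that satisfies (4) at all points of $(0,b]$ and obeys the bounds (14).* In particular, the interaction never reduces the relative velocity of two solitons.

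The flux $v=sf$ is unique among those with bounded $s$. The difference $y$ of two solutions satisfies $gy+G(yf)=0$ almost everywhere with respect to $f$, and integration against $yf$ gives $yf=0$ by (6).

The flux also depends continuously on $f\in\mathcal S$. Indeed, the equation of state holds $f$-almost everywhere exactly when

$$\langle\kappa\varphi,v\rangle-\langle\kappa^3\varphi,f\rangle=\iint G(\kappa,\eta)[\varphi(\kappa)-\varphi(\eta)]\,v(d\kappa)f(d\eta)$$

for all Lipschitz $\varphi$. The kernel here is continuous, so the relation survives weak limits, and uniqueness identifies the limit.

By a *solution* of the kinetic equation we mean a measurable family $f(x,t)\in\mathcal S$ such that $\partial_t\langle\varphi,f\rangle+\partial_x\langle\varphi,v\rangle=0$ in distributions for all continuous $\varphi$, and hence for all bounded Borel $\varphi$. No smoothness is assumed.

## IV. Absence of waves with a stationary profile

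In a wave $f(x-Vt)$ the measure $v-Vf$ is constant. The same condition connects the two sides of a discontinuity moving with velocity $V$. Let us choose at random, with equal probabilities, one of two states with the same $v-Vf$. Denote expectation by $\mathbb E$ or by a bar, and put $\tilde f=f-\bar f$, $\tilde v=v-\bar v$. Then $\tilde v=V\tilde f$, so that

$$\mathbb E\left[\tilde v(d\kappa)\tilde f(d\eta)-\tilde f(d\kappa)\tilde v(d\eta)\right]=0.\tag{15}$$

We shall prove a more general statement, which is also needed in the next section: *any random admissible measure satisfying (15) equals its mean almost surely.*

The mean $\bar f$ is admissible, and $\bar g=\kappa-G\bar f$. Consider the nonrandom linear map $\mathcal A\nu=\bar g\nu+(G\nu)\bar f$. It is bounded on signed measures because $\bar g$ and $G\bar f$ are bounded. Put

$$q=\mathcal A\tilde f=\bar gf-g\bar f.\tag{16}$$

By (4), $sq=\bar gv-h\bar f=\mathcal Av-\kappa^3\bar f$, which differs from $\mathcal A\tilde v$ by a nonrandom measure. Since $\mathbb Eq=0$, applying $\mathcal A$ to both variables in (15) gives

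$$\mathbb E\left\{[s(\kappa)-s(\eta)]\,q(d\kappa)q(d\eta)\right\}=0.$$

We write $q=q_+-q_-$, divide by $\kappa^2-\eta^2$, and integrate over $I\times I$ for an interval $I\subset[a,b]$. This is done first for $|\kappa-\eta|>r$, and then $r\to0$ by monotone convergence. The diagonal contributes nothing because $q$ has no atoms. We get

$$\mathbb E\iint_{I\times I}L\,(dq_+dq_++dq_-dq_-)=2\,\mathbb E\iint_{I\times I}L\,dq_+dq_-.\tag{17}$$

By (16), $q_-\le g\bar f$. Let $D$ be the random set on which $dq_-/d\bar f>0$. Using $L\ge1$ on the left of (17) and $gL\le C_a$ on the right, we obtain

$$\mathbb E\left[q_+(I)^2+q_-(I)^2\right]\le2C_a\,\mathbb E\left[q_+(I)\bar f(I\cap D)\right].$$

We divide by $\bar f(I)$ and sum over the $n$th dyadic partition of $[a,b]$. Intervals with $\bar f(I)=0$ are omitted, since $q$ vanishes on them almost surely. This gives

$$\mathbb E\sum_I\frac{q_+(I)^2+q_-(I)^2}{\bar f(I)}\le2C_a\,\mathbb E\int_a^b\theta_n\,dq_+,\qquad \theta_n\big|_I=\frac{\bar f(I\cap D)}{\bar f(I)}.\tag{18}$$

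The right side is bounded, because $0\le\theta_n\le1$. The sums on the left increase with $n$, so they are almost surely bounded. Hence $q_+$ has a square integrable density with respect to $\bar f$ on $[a,b]$, and $D$ carries none of its mass.

By the martingale convergence theorem, $\theta_n$ tends to the indicator of $D$ almost everywhere with respect to $\bar f$. The right side of (18) therefore tends to zero. The left side is nonnegative and nondecreasing in $n$, so it vanishes. As $a$ is arbitrary, $q=0$, that is, $\bar gf=g\bar f$.

It remains to compute the energy

$$\langle G\tilde f,\tilde f\rangle=\int(\bar g-g)(df-d\bar f).$$

Where $\bar g>0$, the integrand equals $-(g-\bar g)^2d\bar f/\bar g$. Where $\bar g=0$, we have $g\bar f=0$ and the integrand equals $-g\,df$. Both are nonpositive, so $\tilde f=0$ by (6). This proves the statement.

In particular, *every solution of the form $f(x-Vt)$ is uniform, and two different admissible states cannot be joined by a discontinuity.* The density at one fixed $\kappa$ may still jump along a trajectory of $\kappa$-solitons, but such jumps never combine into a jump of the whole state. The waves of [6,7] escape this conclusion because a delta component puts finite weight on the diagonal $\kappa=\eta$, which is absent from (17).

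## V. Relaxation of modulated flows

Relation (15) is the commutation relation of Tartar's method of compensated compactness [15]. We use the div–curl lemma [15,16] in the following form. If two bounded sequences of densities and fluxes $(A_k,j_k)$ and $(A_k',j_k')$ satisfy $\partial_tA+\partial_xj=0$ and converge weakly, then $j_kA_k'-A_kj_k'$ converges weakly to the same combination of the limits.

Let $f_k$ be any sequence of solutions in a bounded domain of the $(x,t)$ plane. Since $\mathcal S$ is compact and metrizable, a subsequence generates a Young measure. This is a family of probability laws on $\mathcal S$, indexed by $(x,t)$, whose expectations give the weak limits of all continuous functions of $f_k$.

By Sec. III, both $\langle\varphi,f\rangle$ and $\langle\varphi,v\rangle$ are such functions when $\varphi$ is continuous. Applying the lemma to a countable dense set of pairs of test functions shows that these laws satisfy (15) for almost all $(x,t)$. By Sec. IV, each of them is concentrated at one point.

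Consequently, *every sequence of solutions has a subsequence along which all moments $\langle\varphi,f_k\rangle$ converge strongly in $L^2$, and the limit is a solution.* This includes the mean field $2\langle\kappa,f\rangle$. The statement is a nonlinear counterpart of the velocity averaging lemma for free transport [17].

Consider now a solution with spatial period $l$. The average $\bar f$ over a period does not depend on time. Define

$$\Delta_\varphi(\tau)=\sup\frac1{\tau l^2}\int_0^{\tau l}dt\int_0^l\langle\varphi,f-\bar f\rangle^2\,dx,$$

where the supremum is over all periodic solutions with spectrum in $(0,b]$. Then

$$\Delta_\varphi(\tau)\to0\quad\text{as}\quad\tau\to\infty\tag{19}$$

for every continuous $\varphi$.

Indeed, otherwise there are solutions $f_k$ and times $\tau_k\to\infty$ for which the mean square stays above a positive constant. Equation (3) is scale invariant, so we may measure $x$ and $t$ in units of $\tau_kl_k$. The period then tends to zero, and $\langle\varphi,f_k-\bar f_k\rangle$ tends weakly to zero in the unit square. Along a subsequence it also converges strongly, which is a contradiction.

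Thus *all periodic flows relax in time average to the uniform gas with the same mean density of states, uniformly in the initial data.*

## VI. Expansion of a soliton cloud

We now turn to the time scale of this decay. Let a cloud consist of the solitons with parameters in a fixed window $J=[a,a']\subset(0,b]$, $a<a'$. Denote the restriction of $f$ to $J$ by $f_J$ and the density of the cloud by $\rho=f(J)$. We assume that the number of solitons $N=\int\rho\,dx$ is finite. It is conserved because the velocities are bounded.

We count collisions inside the cloud with an interaction functional of the kind introduced by Bony [18]. Take disjoint intervals $I,I'\subset J$, with $I$ to the left of $I'$, containing $N_I$ and $N_{I'}$ solitons. The number of pairs in which the faster soliton is ahead,

$$Q(t)=\iint_{x<x'}f(I;x,t)f(I';x',t)\,dx\,dx',$$

lies between $0$ and $N_IN_{I'}$. The conservation laws give

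$$\frac{dQ}{dt}=\int\left[f(I)v(I')-v(I)f(I')\right]dx\ge\int dx\iint_{I\times I'}(\eta^2-\kappa^2)f(d\kappa)f(d\eta),$$

where we used $L\ge1$. For weak solutions the equality is justified by smoothing in $x$, since all densities and fluxes are bounded and integrable.

The products $I\times I'$ of the two halves of the dyadic subintervals of $J$ cover the set $\kappa<\eta$ exactly once. Integrating in time and summing over them, we obtain

$$\iint dx\,dt\iint_{J\times J}|\kappa^2-\eta^2|\,f(d\kappa)f(d\eta)\le N^2.\tag{20}$$

On the other hand, $|\kappa^2-\eta^2|=(\kappa+\eta)^2e^{-G/2}$, and Jensen's inequality gives

$$\iint_{J\times J}|\kappa^2-\eta^2|\,f(d\kappa)f(d\eta)\ge4a^2\rho^2\exp\left(-\frac{\langle Gf_J,f_J\rangle}{2\rho^2}\right).\tag{21}$$

Admissibility implies $\langle Gf_J,f_J\rangle\le a'\rho$. This exponential lower bound on the spectral width has the same origin as the log-Hölder continuity of the density of states [19]. Hence, whatever the other solitons do,

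$$\iint\rho^2e^{-a'/(2\rho)}\,dx\,dt\le\frac{N^2}{4a^2}.\tag{22}$$

Every finite cloud therefore spreads. In particular, the narrowed clouds that emerge from a layer in [6] cannot keep their form indefinitely.

The exponent can be refined when the surrounding gas is known. Let $w_0\ge0$ be any bounded function whose compact support in $(0,b]$ is disjoint from $J$. The case $w_0=0$ is allowed. It defines a uniform gas

$$f_0=w_0g_0,\qquad g_0=(1+Gw_0)^{-1}\kappa,\qquad h_0=(1+Gw_0)^{-1}\kappa^3.$$

Off the support of $w_0$ the function $g_0$ is harmonic, nonnegative and not identically zero. It is therefore smooth and positive on $J$. We put

$$\gamma=\max_{\kappa\in J}g_0(\kappa).$$

We say that the cloud *moves on this background* if $f=w_0g$ outside $J$. In other words, the Riemann invariants $f/g$ of the background keep their unperturbed values, which is the condition defining a simple wave in [6]. Below, $c$ and $C$ denote positive constants depending only on $b$, $J$ and $w_0$.

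For such a flow,

$$(1+Gw_0)(g-g_0)=-Gf_J.\tag{23}$$

On the support of $w_0$ the right side is $O(\rho)$. By (8), $G[w_0(g-g_0)]=O(\rho)$, and so $0\le g=g_0-Gf_J+O(\rho)$ on $J$. Therefore $\langle Gf_J,f_J\rangle\le\gamma\rho+C\rho^2$, and (20) and (21) give

$$\iint\Phi(\rho)\,dx\,dt\le CN^2,\qquad \Phi(\rho)=\rho^2e^{-\gamma/(2\rho)}.\tag{24}$$

Define the *lifetime $T$ of the cloud at density $m$* as the total time during which some interval of length $N/(2m)$ contains at least half of its solitons. The function $\Phi$ is increasing and convex, so at each such instant $\int\Phi(\rho)\,dx\ge N\Phi(m)/(2m)$. It follows that

$$T\le\frac{CN}{m}\,e^{\gamma/(2m)}.\tag{25}$$

## VII. Long-lived simple waves

Let us show that the exponent in (25) is attained by flows close to simple waves. Take any $C^1$ profile $F(x)$ with bounded derivative and $0\le F\le M$, where $M$ is small. Choose $\kappa_1\in J$ and put

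$$\gamma_1=g_0(\kappa_1),\qquad V=\frac{h_0(\kappa_1)}{g_0(\kappa_1)},\qquad \delta=4e^2b\,e^{-\gamma_1/(2M)}.\tag{26}$$

Let $\mu$ be the uniform probability density on an interval $J_\delta\subset J$ of length $\delta$ containing $\kappa_1$. Direct integration gives

$$G\mu\le2\ln(4eb/\delta)=\gamma_1/M-2.$$

Introduce the symmetric operator $R=(1+Gw_0)^{-1}G$. By comparison, $0\le R\mu\le G\mu$. Hence, for small $M$,

$$g_*\equiv g_0-MR\mu\ge M\quad\text{on }J_\delta.\tag{27}$$

We take the initial state

$$g^{\rm in}=g_0-F(x)R\mu,\qquad f^{\rm in}=w_0g^{\rm in}+F(x)\mu.$$

It satisfies $g^{\rm in}+Gf^{\rm in}=\kappa$. Moreover, $f^{\rm in}=w^{\rm in}g^{\rm in}$ with

$$0\le w^{\rm in}=w_0+\frac{F\mu}{g^{\rm in}}\le w_*\equiv w_0+\frac{M\mu}{g_*},\qquad (1+Gw_*)g_*=\kappa.$$

To construct the flow we use the quadrature of [10,11], replacing the contraction argument of [11] by the bound (8). For $\kappa\in J_\delta$, define $Z(\kappa,y)$ by

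$$Z\left(\kappa,\int_0^xg^{\rm in}dx'\right)=\int_0^xf^{\rm in}dx',$$

which is possible by (27). For other $\kappa$, set $Z=w_0y$. Then $0\le\partial_yZ\le w_*$, and $\partial_yZ$ is Lipschitz in $y$ uniformly in $\kappa$. Consider the equation

$$Y+G[Z(\cdot,Y)]=\kappa x-\kappa^3t\tag{28}$$

for $Y\in C[0,b]$. Its left side is a $C^1$ map with derivative $1+Gw$, where $w=\partial_yZ(\kappa,Y)$. By (8) the inverse of this derivative is uniformly bounded. Hadamard's theorem [20] states that a map with these properties is a diffeomorphism of the whole Banach space. So (28) has a unique solution, which is $C^1$ in $(x,t)$ and equals $\int_0^xg^{\rm in}dx'$ at $t=0$.

Differentiating (28), we see that $g=Y_x$ and $h=-Y_t$ satisfy $(1+Gw)g=\kappa$ and $(1+Gw)h=\kappa^3$. The quantities

$$f=wg=\partial_xZ(\kappa,Y),\qquad v=wh=-\partial_tZ(\kappa,Y)$$

obey the conservation law. By the comparison principle and (9), $f$ is admissible and $s=h/g$ is bounded on its support. We have thus obtained a solution with the prescribed initial state, and it moves on the given background.

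Since $(1+Gw)(g-g_*)=G[(w_*-w)g_*]$, comparison and (27) give $g\ge M$ on $J_\delta$ for all $x$ and $t$. By the last bound in (14), the velocities on $J_\delta$ differ from one another by at most $C\delta/M$.

To locate them, we write (23) and its analogue for $h$ as $g=g_0-Rf_J$ and $h=h_0-Rv_J$. On integrating $gv_J=hf_J$, the terms containing $R$ cancel by symmetry, and

$$\int g_0\left(s-\frac{h_0}{g_0}\right)df_J=0.$$

The function $h_0/g_0$ is smooth on $J$. Hence, wherever $\rho>0$,

$$|s-V|\le\varepsilon\quad\text{on }J_\delta,\qquad \varepsilon=\frac CM\,e^{-\gamma_1/(2M)}.\tag{29}$$

The counting function of the cloud, $n(x,t)=\int_JZ(\kappa,Y)\,d\kappa$, satisfies $n_x=\rho\ge0$ and $|n_t+Vn_x|\le\varepsilon n_x$. It is therefore monotone along the lines with velocities $V\pm\varepsilon$. With $n_0(x)=\int_0^xF\,dx'$, we find for all $t\ge0$

$$n_0(x-Vt-\varepsilon t)\le n(x,t)\le n_0(x-Vt+\varepsilon t).\tag{30}$$

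Thus *any profile is carried with velocity $V$, up to displacements not exceeding $\varepsilon t$, where $\varepsilon$ is exponentially small in the inverse amplitude.* The background follows the cloud according to $f=w_0(g_0-\rho R\mu)+O(\delta)$.

Suppose that the background has density $f_{20}$ and is concentrated near a value $\kappa_2$, and put $\alpha_i=G(\kappa_1,\kappa_2)/\kappa_i$. Up to terms that vanish with the spectral widths, these formulas give

$$V=\frac{\kappa_1^2-\alpha_1f_{20}\kappa_2^2}{1-\alpha_1f_{20}},\qquad f_2=f_{20}(1-\alpha_2\rho),\qquad \gamma_1=\kappa_1(1-\alpha_1f_{20}),\tag{31}$$

where $f_2$ is the local density of the background. The first two relations are those of the simple wave of [6]. The third determines how long that wave lives.

Now choose $\kappa_1$ so that $\gamma_1=\gamma$, and set $M=m/(1-m)$. Take a profile with $\int F\,dx=N$ that equals $M$ on an interval of length $N/(2M)$. By (30), at time $t$ there are at least $N/2$ solitons in an interval of length

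$$\frac N{2M}+2\varepsilon t=\frac N{2m}-\frac N2+2\varepsilon t.$$

The lifetime of this cloud is therefore at least $N/(4\varepsilon)$. Combining this with (25), we conclude that *for all sufficiently small $m$, the supremum $T_{\max}$ of the lifetimes of clouds of $N$ solitons moving on the given background satisfies*

$$c\,m\le\frac{T_{\max}}{N\,e^{\gamma/(2m)}}\le\frac Cm.\tag{32}$$

The same flows limit the rate in (19). Take $w_0=0$, $J=[b/2,b]$, $\kappa_1=b$ and $F=M\cos^2(\pi x/l)$. The solution is periodic by uniqueness in (28). According to (30), the oscillation of $n-Mx/2$ over a period is at least $Ml/(4\pi)$ as long as $t\le l/(8\pi\varepsilon)$. During this time the mean square of $\rho-M/2$ is at least $M^2/(16\pi^2)$. Choosing $M$ so that $\tau=1/(8\pi\varepsilon)$, we obtain, for $\varphi=1$ and large $\tau$,

$$\Delta_1(\tau)\ge\frac{c}{\ln^2\tau}.\tag{33}$$

## VIII. Conclusion

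We have shown that the interaction in a KdV soliton gas never reduces the relative velocities of solitons. For every admissible density of states, including singular spectra and condensates, this excludes waves of permanent form and discontinuities, and it forces periodic modulations to relax.

The simple waves of the Chaplygin model are instead metastable flows of the full kinetic equation. They exist on uniform backgrounds with arbitrary bounded $w_0$, and the maximal lifetime of a cloud is exponentially large in its inverse density. The exponent is given exactly by the Lyapunov exponent of the background. By (31), a second gas lowers it by the factor $1-\alpha_1f_{20}$.

These results concern the kinetic equation, and we have not addressed its derivation from the KdV equation. The power of $m$ in the prefactor of (32) is not determined. The compactness argument also gives no explicit upper bound on the rate in (19), although (33) shows that this rate cannot be faster than logarithmic.

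## References

1. V. E. Zakharov, Sov. Phys. JETP **33**, 538 (1971).
2. G. A. El, Phys. Lett. A **311**, 374 (2003).
3. G. A. El and A. M. Kamchatnov, Phys. Rev. Lett. **95**, 204101 (2005).
4. G. A. El, *Soliton gas in integrable dispersive hydrodynamics*, arXiv:2104.05812.
5. G. A. El, A. M. Kamchatnov, M. V. Pavlov, and S. A. Zykov, J. Nonlinear Sci. **21**, 151 (2011).
6. A. M. Kamchatnov and D. V. Shaykin, JETP **135**, 768 (2022); arXiv:2301.04362.
7. T. Congy, H. T. Carr, G. Roberti, and G. A. El, *Riemann problem for polychromatic soliton gases: a testbed for the spectral kinetic theory*, arXiv:2405.05166.
8. A. Kuijlaars and A. Tovbis, *On minimal energy solutions to certain classes of integral equations related to soliton gases for integrable systems*, arXiv:2101.03964.
9. T. Congy, G. A. El, G. Roberti, and A. Tovbis, *Dispersive hydrodynamics of soliton condensates for the Korteweg–de Vries equation*, arXiv:2208.04472.
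10. B. Doyon, H. Spohn, and T. Yoshimura, Nucl. Phys. B **926**, 570 (2018).
11. F. Hübner and B. Doyon, *Existence and uniqueness of solutions to the generalized hydrodynamics equation*, arXiv:2411.04922.
12. B. Doyon, *Where solitons are in a KdV soliton gas*, arXiv:2605.18093.
13. E. B. Saff and V. Totik, *Logarithmic Potentials with External Fields* (Springer, Berlin, 1997).
14. C. D. Levermore, Commun. Partial Differ. Equations **13**, 495 (1988).
15. L. Tartar, in *Nonlinear Analysis and Mechanics: Heriot-Watt Symposium*, Vol. IV (Pitman, Boston, 1979), p. 136.
16. F. Murat, Ann. Scuola Norm. Sup. Pisa **5**, 489 (1978).
17. F. Golse, P.-L. Lions, B. Perthame, and R. Sentis, J. Funct. Anal. **76**, 110 (1988).
18. J.-M. Bony, in *Journées Équations aux Dérivées Partielles* (1987), Exp. 16.
19. W. Craig and B. Simon, Duke Math. J. **50**, 551 (1983).
20. J. T. Schwartz, *Nonlinear Functional Analysis* (Gordon and Breach, New York, 1969).
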